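\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N_{\mathbb C}}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\ov}{\overline}
\newcommand{\dep}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title{Stable laws for the winding of rough stationary Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

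\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the winding of a purely non-deterministic stationary Gaussian process $f:\R\to\C$ whose paths are as rough as Brownian motion, up to logarithmic factors. No Markov or semimartingale property is assumed. If the spectral density is even and decays like $(\log|\lm|)^{1-\al}/\lm^2$, with $0<\al<2$, then the winding in $[0,T]$ divided by $T^{1/\al}$ tends to a symmetric $\al$-stable law. The case $\al=1$ shows that Spitzer's Cauchy law is universal. If the two spectral tails differ by a constant factor, the scale becomes $T^{2/\al}$ and the limit is a one-sided stable law of index $\al/2$. In both cases the windings around distinct points are asymptotically independent.
\end{abstract}

\section{Introduction}

The winding of a planar stationary Gaussian process is known to behave in two very different ways. For a smooth process with decaying correlations, Buckley and Feldheim~\cite{BF} proved a central limit theorem on the scale $\sqrt T$. For the Ornstein--Uhlenbeck process the winding is of order $T$ and has a Cauchy limit. This is a form of Spitzer's theorem on planar Brownian motion~\cite{Spitzer,BW,Vak}, and its proofs rest on the Markov property and on conformal invariance.

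It is natural to ask whether the Cauchy law belongs to Brownian motion alone or to all Gaussian processes of the same roughness, and what lies between it and the normal law. These questions are harder than the smooth case. The limit is produced by rare close approaches to the centre. Each approach passes through a number of spatial scales that grows like a power of $T$, so resemblance to Brownian motion on each single scale is not enough. Methods based on variance do not apply directly, since the limit laws have none.

We answer both questions under a hypothesis on the tails of the spectral density. With reflection symmetry, Spitzer's law is universal, and logarithmic corrections to the roughness produce every symmetric stable law of index $\al<2$ (Theorem~\ref{thm: sym}). When the two tails are unbalanced, Spitzer's law fails: a process of Brownian roughness winds in one direction, by an amount of order $T^2$ (Theorem~\ref{thm: asym}).

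\subsection{Definitions}
We write $\cN(m,v)$ for the law with density $\frac1{\pi v}e^{-|\zeta-m|^2/v}$ on $\C$. Throughout, $f:\R\to\C$ is a centred, circularly symmetric, stationary Gaussian process with
\[
r(t)=\E[f(t)\ov{f(0)}]=\int_\R e^{i\lm t}p(\lm)\,d\lm,\qquad r(0)=1 .
\]
We make two assumptions on the spectral density $p$. The first is
\begin{equation}\label{A1}
\int_\R\frac{\log p(\lm)}{1+\lm^2}\,d\lm>-\infty,\qquad \lm p(\lm)\in L^2(\R).
\end{equation}
It says that $f$ is purely non-deterministic and that $r'\in L^2(\R)$. The second is
\begin{equation}\label{A2}
2\pi\lm^2p(\lm)\sim(1\pm\beta)\,D(\log|\lm|)\qquad\text{as }\lm\to\pm\infty .
\end{equation}
Here $|\beta|<1$, and $D:[0,\infty)\to(0,\infty)$ is continuous and regularly varying at infinity with index $1-\al$, where $0<\al<2$. No smoothness of $p$ is required. We shall see that \eqref{A2} implies
\[
\E|f(t)-f(0)|^2\sim t\,D(\log\tfrac1t)\qquad\text{as }t\downarrow0,
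\]
so $D$ is a diffusivity that depends on the scale.

The process has continuous paths and almost surely misses any given $z\in\C$ (Proposition~\ref{prop: hit}). The \emph{winding} $\D_z(T)$ is the increment over $[0,T]$ of a continuous branch of $\arg(f(t)-z)$. For large $T$ let $b=b(T)$ be a solution of
\begin{equation}\label{eq: b}
\frac b{D(b)}=T,\qquad\text{and put}\qquad d_\al=2^{1-\al}\,\frac{\Gamma(1-\al/2)}{\Gamma(\al/2)} .
\end{equation}
For example, if $D(x)\sim cx^{1-\al}$ then $b\sim(cT)^{1/\al}$.

\subsection{Results}
We always assume \eqref{A1} and \eqref{A2}, and $z_1,\dots,z_n$ denote distinct points of $\C$. The first theorem concerns even $p$, which means that the two coordinates of $f$ are independent.

\begin{thm}\label{thm: sym}
Suppose that $p$ is even. As $T\to\infty$, the processes $(\D_{z_j}(\sigma T)/b)_{\sigma\ge0}$ converge jointly, in the sense of finite-dimensional distributions, to independent L\'evy processes $L_1,\dots,L_n$ with
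\[
\E\, e^{i\theta L_j(\sigma)}=\exp\big(-\sigma\, e^{-|z_j|^2}d_\al\,|\theta/2|^\al\big),\qquad\theta\in\R .
\]
\end{thm}

Taking $D$ constant gives the following.

\begin{cor*}[Universality of Spitzer's law]
If $p$ is even, satisfies \eqref{A1}, and $\lm^2p(\lm)\to a/\pi\in(0,\infty)$ as $\lm\to\infty$, then $\D_0(T)/(aT)$ converges in distribution to the standard Cauchy law.
\end{cor*}

The second theorem concerns unbalanced tails. Complex conjugation changes the sign of $\beta$, so we may take $\beta>0$.

\begin{thm}\label{thm: asym}
Suppose that $\beta>0$. As $T\to\infty$, the processes $(\D_{z_j}(\sigma T)/b^2)_{\sigma\ge0}$ converge jointly, in the sense of finite-dimensional distributions, to independent subordinators $L_1,\dots,L_n$ with
\[
\E\, e^{-\theta L_j(\sigma)}=\exp\big(-\sigma\, e^{-|z_j|^2}d_\al\,(\beta\theta/\pi)^{\al/2}\big),\qquad\theta\ge0 .
\]
\end{thm}

\begin{rmk}
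The limits depend on $p$ only through its tails. By contrast, the limiting variance per unit time of a smooth process with real covariance is $\int_\R (r')^2/(1-r^2)$, which involves $r$ at all times~\cite{DEH,BF}. In the setting of Theorem~\ref{thm: sym} this integral diverges at the origin.
\end{rmk}

\begin{rmk}
Up to its endpoints, $0<\al<2$ is the whole range in which such results can be expected. For $\al>2$ the integral above converges. For $\al<0$ the integral $\int_0^1dt/\E|f(t)-f(0)|^2$ converges, which is the usual criterion for hitting points (see~\cite{HLX}).
\end{rmk}

Section~\ref{sec: discuss} discusses earlier work and examples, and Section~\ref{sec: prelim} collects estimates on small scales. The proofs then have three steps.
\begin{enumerate}
\item Bound the probability of a very close approach to the centre (Section~\ref{sec: hit}).
\item In the absence of such an approach, replace the winding by a martingale or by an additive functional (Section~\ref{sec: compare}).
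\item Find the limit laws of these two objects (Section~\ref{sec: limit}).
\end{enumerate}
Section~\ref{sec: end} combines them.

The notation $g\lesssim h$ means $g\le Ch$, where $C$ may depend on fixed parameters but never on $T$. We write $g\simeq h$ if $g\lesssim h\lesssim g$, and $g\sim h$ if $g/h\to1$. From the theory of regular variation we use the uniform convergence theorem, Potter's bounds and Karamata's theorem~\cite[Theorems 1.5.2, 1.5.6, 1.5.11]{BGT}. Note that $T\to\infty$ and $bD(b)\to\infty$ as $b\to\infty$, and that $T=o(b^2)$.

\section{Discussion}\label{sec: discuss}

\subsection{Background and motivation}
Spitzer~\cite{Spitzer} showed that the winding of planar Brownian motion up to time $t$, divided by $\frac12\log t$, has a Cauchy limit. Pitman and Yor~\cite{PY} found the joint limit for several centres. The Ornstein--Uhlenbeck version follows by a change of time and scale; see Bertoin and Werner~\cite{BW} and Vakeroudis~\cite{Vak}. To our knowledge this was the only process of our class for which a limit law was known.

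Le Doussal, Etzioni and Horovitz~\cite{DEH} computed the variance of the winding of smooth Gaussian processes, and observed that it diverges along smooth approximations of the Ornstein--Uhlenbeck process. They list winding around several points among the problems left open. Buckley and Feldheim~\cite{BF} proved the variance formula and a central limit theorem, and asked what happens when the hypotheses of that theorem fail. Aza\"is, Dalmao and Le\'on~\cite{ADL} extended the central limit theorem to processes with one differentiable coordinate. Baudoin and Nualart~\cite{BN} proved a law of large numbers for the winding of fractional Brownian motion with Hurst index above $\frac12$. None of these results covers the critical roughness studied here.

The following heuristic explains the index $\al$. Call $x=\log(1/|f-z|^2)$ the depth. At a large depth $x$ the process moves like a Brownian motion with diffusivity $D(x)$. After a time change, the depth then resembles a Bessel process of dimension $2-\al$, and the angle resembles an independent Brownian motion. Molchanov and Ostrovskii~\cite{MO} showed that the boundary trace of this pair is a symmetric $\al$-stable process. The differential equation in Lemma~\ref{lem: ODE} is the one behind their result and behind the extension problem of Caffarelli and Silvestre~\cite{CS}.

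Our processes have no such skew-product structure. We work instead with their predictors, using the perturbed test function method (see Kushner~\cite{Kushner}). This reduces the limit law to estimates at one fixed time, so the errors made on different scales need only tend to zero, with no rate. The idea of bounding hitting probabilities through sojourn times goes back, in this critical setting, to Talagrand~\cite{Tal}. Hakiki, Lee and Xiao~\cite{HLX} used it to decide the polarity of points under logarithmic corrections. We need a quantitative bound, and prove it directly.

Three questions remain open here. The first is the case where $\beta=0$ but $p$ is not even, in which we expect skewed $\al$-stable laws to appear. The second is whether \eqref{A2} can be replaced by a condition on $r$ near the origin, so as to include $r(t)=(1-|t|)_+$. The third is the behaviour at $\al=0$ and $\al=2$.

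\subsection{Examples}

{\bf Exponential kernel.} For $r(t)=e^{-a|t|}$ we have $p(\lm)=\frac a{\pi(a^2+\lm^2)}$, and the Corollary recovers Spitzer's law with the known constant.

{\bf Convex kernels.} Let $r$ be real, convex on $(0,\infty)$ and tend to $0$, with $r'$ absolutely continuous there and $r'(0+)=-a\in(-\infty,0)$. Then
\[
\pi\lm^2p(\lm)=\int_0^\infty(1-\cos\lm t)\,r''(t)\,dt\longrightarrow a .
\]
Moreover $p$ is bounded below on compact sets, and $r'$ is bounded and integrable. So $\D_0(T)/(aT)$ is asymptotically standard Cauchy. This includes $r(t)=(1+|t|)^{-a}$ for every $a>0$, however long the memory.

{\bf Logarithmic corrections.} Let $p(\lm)=C\,(\log(e+|\lm|))^{1-\al}/(1+\lm^2)$. Then $\D_0(T)/T^{1/\al}$ has a symmetric $\al$-stable limit. The quadratic variation of $f$ is infinite for $\al<1$ and zero for $\al>1$, and in neither case is $f$ a semimartingale.

{\bf A twisted Ornstein--Uhlenbeck process.} For $\vartheta>0$ let $f(t)=\sqrt2\int_{-\infty}^t(t-s)^{i\vartheta}e^{-(t-s)}dW_s$, with $W$ a complex Brownian motion. Then
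\[
p(\lm)=\frac{\vartheta}{\sinh\pi\vartheta}\,\frac{e^{2\vartheta\arctan\lm}}{1+\lm^2},\qquad D=2\pi\vartheta\coth\pi\vartheta,\qquad\beta=\tanh\pi\vartheta .
\]
By Theorem~\ref{thm: asym}, $\D_0(T)/T^2$ converges to the L\'evy distribution with Laplace transform $\exp(-2\vartheta\sqrt{\pi\theta\coth\pi\vartheta})$. Thus an arbitrarily small twist changes the order of the winding from $T$ to $T^2$.

\section{Preliminaries}\label{sec: prelim}

\subsection{The process on small scales}
We use the following form of the Wold--Krein theorem~\cite{DM}. Under \eqref{A1},
\[
f(t)=\int_{-\infty}^tk(t-s)\,dW_s ,
\]
where $W$ is a complex Brownian motion with $\E|dW_s|^2=ds$, and $k\in L^2(\R)$ vanishes on $(-\infty,0)$. The increments of $W$ before time $s$ generate the same $\sigma$-field $\cF_s$ as the past of $f$. The function $\hat k(\zeta)=\int_0^\infty e^{i\zeta t}k(t)\,dt$ is outer in the upper half-plane, with $|\hat k(-\lm)|^2=2\pi p(\lm)$. If $p$ is even, we take $k$ real with $\hat k(i)>0$.

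For $t>0$ put
\[
F_s(t)=\E[f(s+t)\mid\cF_s],\qquad v(t)=\int_0^t|k|^2,\qquad w(t)=1-|r(t)|^2 .
\]
The law of $f(s+t)$ is $\cN(F_s(t),v(t))$ given $\cF_s$, and $\cN(r(t)f(s),w(t))$ given $f(s)$. The variable
\[
e(t)=F_0(t)-r(t)f(0)
\]
is independent of $f(0)$ and has variance $w(t)-v(t)$. Since $f$ has a spectral density, $w$ is bounded below outside any neighbourhood of $0$. Finally, set
\[
\kappa(h)=D(\log\tfrac1h)^{1/2},\qquad M(h)=\int_{|\lm|\le1/h}\lm p(\lm)\,d\lm .
\]

\begin{lem}\label{lem: local}
The following hold as $h\downarrow0$.
\begin{enumerate}[(a)]
\item In $L^2((0,1),du)$, $\Rea r'(hu)/\kappa(h)^2\to-\frac12$, and $(\Ima r'(hu)-M(h))/\kappa(h)^2$ is bounded.
\item $w(h)\sim\E|f(h)-f(0)|^2\sim h\kappa(h)^2$ and $|1-r(h)|^2=o(w(h))$.
\item If $p$ is even, then $k(hu)/\kappa(h)\to1$ in $L^2((0,1),du)$, and hence $v(h)\sim w(h)$.
\end{enumerate}
Moreover, whether or not $p$ is even, $v\simeq w$ on $(0,\infty)$.
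\end{lem}

\begin{proof}
Let $\ell(\lm)=\pi\lm^2(p(\lm)+p(-\lm))$, which is slowly varying, and let $\ell_h(\lm)=\ell(\lm/h)/\kappa(h)^2$. By Potter's bounds and the local integrability of $\ell$ and $\log\ell$, for each $\ep>0$ there is $\lm_0$ such that, for small $h$,
\begin{equation}\label{eq: potter}
|\log\ell_h(\lm)|\le\ep(1+|\log|\lm||)\quad\text{for }|\lm|\ge\lm_0h,\qquad\int_{|\lm|\le\lm_0h}(\ell_h+|\log\ell_h|)=o(1).
\end{equation}
Hence $\ell_h\to1$ in $L^1(-1,1)$ and $(\ell_h-1)/\lm\to0$ in $L^2(\{|\lm|>1\})$.

(a) We have
\[
\frac{\Rea r'(hu)}{\kappa(h)^2}=-\frac1{2\pi}\int_\R\frac{\sin\lm u}\lm\,\ell_h(\lm)\,d\lm .
\]
The part $|\lm|\le1$ converges uniformly in $u\in(0,1)$, and the rest converges in $L^2$ by Plancherel's theorem. The limit is $-\frac12$. Similarly, split $\Ima r'(hu)=\int\lm\cos(\lm hu)p(\lm)\,d\lm$ at $|\lm|=1/h$. The inner part differs from $M(h)$ by at most $h\int_{|\lm|\le1/h}\lm^2p\lesssim\kappa(h)^2$. The outer part has squared norm $\lesssim h^{-1}\int_{|\lm|>1/h}\lm^2p^2\lesssim\kappa(h)^4$.

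(b) Integrating (a) gives $2(1-\Rea r(h))\sim h\kappa(h)^2$ and $|1-r(h)|\lesssim h(\log\frac1h)^{2}$. Now use $w=2(1-\Rea r)-|1-r|^2$.

(c) Put $k_h(u)=k(hu)/\kappa(h)$ and $\Phi_h(\zeta)=-i\zeta\hat k_h(\zeta)$. Since $\hat k$ is outer, $\log|\Phi_h|^2$ is the Poisson integral of $\log\ell_h$. By \eqref{eq: potter}, $|\Phi_h|\to1$ locally uniformly in the upper half-plane, and $|\Phi_h(x+i)|^2\lesssim|x+i|^{1/2}$ for real $x$. As $\Phi_h$ is analytic and $\Phi_h(i)>0$, we get $\Phi_h\to1$. By dominated convergence, $\hat k_h(x+i)\to i/(x+i)$ in $L^2(dx)$. By Plancherel's theorem, $e^{-u}k_h(u)\to e^{-u}$ in $L^2(0,\infty)$.

For the last claim, note that the prediction error $v(t)$ is monotone in the spectral density. Apply (c) to the even density $\min(p(\lm),p(-\lm))$, which satisfies \eqref{A1} and \eqref{A2} with $(1-|\beta|)D$ in place of $D$. (Its total mass plays no role.) This gives $v\gtrsim w$ near $0$. Since $v$ is non-decreasing and $v\le w\le1$, the claim follows.
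\end{proof}

We shall integrate over time on a logarithmic scale. Put $\nu(t)=(t/w(t))^{1/2}$. Under the substitution $t=e^{-\xi b}$, the measure $dt/w(t)$ becomes $b\,\nu^2d\xi$.

\begin{lem}\label{lem: log}
Fix $A>0$ and evaluate all functions at $t=e^{-\xi b}$. As $b\to\infty$, in $L^2((0,A),d\xi)$,
\[
\sqrt{D(b)}\,\nu\to\xi^{(\al-1)/2},\qquad\frac{\nu r'}{b\sqrt{D(b)}}\to\frac{i\beta}\pi\,\frac{\xi^{2-\al}}{2-\al}\,\xi^{(\al-1)/2}.
\]
If $p$ is even, then also $\nu r'/\sqrt{D(b)}\to-\frac12\xi^{(1-\al)/2}$ and $\nu k\to1$.
\end{lem}

\begin{proof}
Cut $(0,A)$ into intervals of length $1/b$. They correspond to the time blocks $[h/e,h]$ with $h=1,e^{-1},e^{-2},\dots$. As $h\to0$ we have $\nu\sim1/\kappa(h)$ uniformly on the block. By Lemma~\ref{lem: local}, in $L^2([h/e,h],dt/t)$ we have $r'=iM(h)+O(\kappa(h)^2)$, and for even $p$ we have $r'=(-\frac12+o(1))\kappa(h)^2$ and $k=(1+o(1))\kappa(h)$. Karamata's theorem gives
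\[
M(e^{-x})=\Big(\frac\beta\pi+o(1)\Big)\frac{xD(x)}{2-\al}.
\]
Since $|1-\al|<1$, Potter's bounds give $(D(\xi b)/D(b))^{\pm1}\to\xi^{\pm(1-\al)}$ in $L^1(0,A)$. Summing over the blocks proves the lemma. Any fixed number of blocks is negligible, because $bD(b)$ and $b/D(b)$ tend to infinity.
\end{proof}

The next lemma says that increments on different scales are weakly dependent.

\begin{lem}\label{lem: weak}
There is a constant $C_0$ with the following property. Let $I$ be a compact subinterval of $(0,1]$, and let $X(t)$ be either $(F_0(t)-f(0))/\sqrt{w(t)}$ or $e(t)/\sqrt{w(t)}$. Then the covariance operator of the Gaussian vector $X\in L^2(I,dt/t)$ has norm at most $C_0$.
\end{lem}

\begin{proof}
Both $F_0(t)-f(0)$ and $e(t)$ are orthogonal projections of $f(t)-f(0)$ onto subspaces that do not depend on $t$. It therefore suffices to treat $(f(t)-f(0))/\sqrt{w(t)}$. With $x=|\lm|t$,
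\[
|e^{i\lm t}-1|\le2\min(x,1/x)^{1/4}\min(x^{3/4},x^{1/4}).
\]
Since $\int_0^\infty\min(x,1/x)^{1/2}dx/x=4$, the Cauchy--Schwarz inequality gives
\[
\E\Big|\int_I\phi(t)\frac{f(t)-f(0)}{\sqrt{w(t)}}\frac{dt}t\Big|^2\le16\int_I\frac{|\phi(t)|^2}{w(t)}\int_\R\min\big((|\lm|t)^{3/2},(|\lm|t)^{1/2}\big)p(\lm)\,d\lm\,\frac{dt}t .
\]
By Karamata's theorem the inner integral is $\lesssim t\kappa(t)^2\simeq w(t)$.
\end{proof}

\subsection{Functions of the depth}
For $y>0$ write $\dep y=b^{-1}\log(1/y)$. A \emph{profile} is a smooth function $g:\R\to\R$ that is constant on $(-\infty,\delta]$ for some $\delta>0$ and vanishes near $+\infty$. In each argument below, $A$ is a fixed number such that all the profiles in use vanish on $[A-1,\infty)$. Define
\[
q_g(y)=\frac d{dy}\,g(\dep y)=-\frac{g'(\dep y)}{by},\qquad Q^g_v(|\zeta|^2)=\E\, q_g(|\zeta+\sqrt v\,N|^2),\quad N\sim\cN(0,1).
\]
Then $\int|q_g|\lesssim1$, $|q_g|\lesssim e^{(A-1)b}$, and $|q_g^{(j)}(y)|\lesssim b^{-1}y^{-1-j}$ for $j=0,1,2$.

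\begin{lem}\label{lem: heat}
Uniformly in $0<v\le1$ and $y\ge0$,
\[
vQ_v^g(y)=g(\dep v)\,e^{-y/v}+O(b^{-1/3}),\qquad|(Q_v^g)'(y)|\lesssim(v+y)^{-2}.
\]
\end{lem}

\begin{proof}
Split $q_g$ at $y_1=vb^{-2/3}$. On $(y_1,\infty)$ we have $|q_g|\lesssim b^{-1/3}/v$. If $|\zeta'|^2\le y_1$, then $e^{-|\zeta-\zeta'|^2/v}$ differs from $e^{-|\zeta|^2/v}$ by at most $b^{-1/3}$. Finally, $\int_0^{y_1}q_g=g(\dep{y_1})=g(\dep v)+O(b^{-1}\log b)$. This proves the first estimate.

For the second, $2(Q_v^g)'(|\zeta|^2)$ is the second derivative of $Q_v^g(|\cdot|^2)$ at $\zeta$ in the direction $i\zeta$. Placing both derivatives on the Gaussian kernel gives the bound $O(v^{-2})$, which suffices if $|\zeta|^2\le v$. Otherwise split $q_g(|\cdot|^2)$ by a smooth cutoff into a piece supported in $\{|\zeta'|\le|\zeta|/2\}$ and a piece supported in $\{|\zeta'|\ge|\zeta|/4\}$. For the first piece differentiate the kernel, and for the second differentiate the piece itself. Both contributions are $O(|\zeta|^{-4})$.
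\end{proof}

\begin{cor}\label{cor: two}
Fix $z\in\C$ and profiles $g_1,g_2$. Put $y_t=|f(t)-z|^2$ and $\Lambda_{g_1,g_2}(t)=\E[q_{g_1}(y_0)q_{g_2}(y_t)]$. Then $|\Lambda_{g_1,g_2}|\lesssim e^{(A-1)b}$ and $w|\Lambda_{g_1,g_2}|\lesssim1$. For each $\xi>0$,
\[
(w\Lambda_{g_1,g_2})(\pm e^{-\xi b})\longrightarrow e^{-|z|^2}g_1(\xi)g_2(\xi).
\]
If $g_1(0)=0$, then $\Lambda_{g_1,g_2}(t)=O(b^{-1/3})$ uniformly in $|t|\ge1$.
\end{cor}

\begin{proof}
The first bound follows from the bounds on $q_g$. Next, condition on $f(0)=\zeta$ and apply Lemma~\ref{lem: heat} to $g_2$. Use the identity $|\zeta|^2+|z-r\zeta|^2/w=|z|^2+|\zeta-\bar rz|^2/w$, and apply the lemma again to $g_1$. This yields
\[
w\Lambda_{g_1,g_2}=e^{-|z|^2}g_1(\dep w)\,g_2(\dep w)\,e^{-|1-r|^2|z|^2/w}+O(b^{-1/3}).
\]
The remaining claims follow from Lemma~\ref{lem: local}(b).
\end{proof}

\section{Close approaches to a point}\label{sec: hit}

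\begin{prop}\label{prop: hit}
For $z\in\C$ and $x\ge1$,
\[
\Pro\Big(\min_{0\le t\le1}|f(t)-z|^2\le e^{-x}\Big)\lesssim\frac{D(x)}x .
\]
In particular, $f$ almost surely misses $z$.
\end{prop}

\begin{proof}
We may assume that $x$ is large. Since $\E|f(t)-f(s)|^2\lesssim|t-s|^{3/4}$, Kolmogorov's criterion shows that $f$ is H\"older continuous of order $\frac13$ on $[0,1]$, with a square-integrable constant. Take a grid in $[0,1]$ with mesh at most $e^{-3x}$ and $O(e^{3x})$ points. Outside an event of probability $O(e^{-x})$, the event in the proposition forces $|f(s)-z|\le2e^{-x/2}$ at some grid point $s$.

Let $I=[e^{-x/2},e^{-x/4}]$ and
\[
V_s=\int_I\frac{|F_s(t)-f(s)|^2}{w(t)}\,\frac{dt}t .
\]
Then $\E V_s\lesssim x$. By Lemma~\ref{lem: weak}, $V_s$ is a sum of independent exponential variables with means at most $C_0$, so $\E e^{V_s/(2C_0)}\le e^{\E V_s/C_0}$. Hence $\Pro(V_s>C_1x)\le e^{-4x}$ for a suitable constant $C_1$. Outside a further event of probability $O(e^{-x})$, we have $V_s\le C_1x$ at all grid points.

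Let $s_*$ be the first grid point at which $|f(s)-z|\le2e^{-x/2}$ and $V_s\le C_1x$. This is a stopping time, and it remains to bound $\Pro(s_*<\infty)$. For $t\in I$ we have $v(t)\simeq w(t)\simeq tD(x)$ and $v(t)\ge e^{-x}$. Therefore, on $\{s_*=s\}$,
\[
\Pro\big(|f(s+t)-z|^2\le e^{-x}\mid\cF_s\big)\ge\frac{e^{-x}}{v(t)}\exp\Big(-\frac{2|F_s(t)-f(s)|^2}{v(t)}-18\Big).
\]
Integrate over $t\in I$ and apply Jensen's inequality to the probability measure $\frac4x\frac{dt}t$ on $I$. Because $V_s\le C_1x$, the conditional expectation of the time spent by $f$ in the disc $\{|\zeta-z|^2\le e^{-x}\}$ during $[0,2]$ is $\gtrsim e^{-x}x/D(x)$. Its unconditional expectation is at most $2e^{-x}$. Hence $\Pro(s_*<\infty)\lesssim D(x)/x$.
\end{proof}

\section{Approximating the winding}\label{sec: compare}

Fix $z\in\C$ and a real function $g\in C_c^\infty(0,\infty)$, and write $y_t=|f(t)-z|^2$. Define
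\begin{equation}\label{eq: Theta S}
\Theta_z(t)=\sqrt{D(b)}\,\Ima\int_0^t\frac{g(\dep{y_s})}{f(s)-z}\,dW_s,\qquad S_z(t)=D(b)\int_0^t\frac{g(\dep{y_s})^2}{y_s}\,ds .
\end{equation}
We show that these approximate the winding when $g(\xi)$ is close to $\xi^{(1-\al)/2}$.

\begin{prop}\label{prop: compare}
Fix $\sigma,K>0$, and let $\cE$ be the event $\{\min_{0\le t\le\sigma T}y_t>e^{-Kb}\}$. Let $0\le G\le1$ be a profile equal to $1$ on $(-\infty,K]$.
\begin{enumerate}[(a)]
\item If $p$ is even, then
\[
\limsup_{T\to\infty}b^{-2}\,\E\big[(\D_z(\sigma T)-\Theta_z(\sigma T))^2;\cE\big]\le\frac\sigma2\int_0^\infty G^2\big(\xi^{(1-\al)/2}-g\big)^2d\xi .
\]
\item For every $\beta\in(-1,1)$,
\[
\limsup_{T\to\infty}b^{-4}\,\E\big[(\D_z(\sigma T)-\tfrac\beta\pi S_z(\sigma T))^2;\cE\big]\le\frac{2\sigma\beta^2}{\pi^2}\int_0^\infty G^2\Big(\frac{\xi^{2-\al}}{2-\al}-\int_0^\xi g^2\Big)^2\xi^{\al-1}d\xi .
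\]
\end{enumerate}
\end{prop}

\subsection{A truncated logarithm}
Convolve $f$ with a smooth, even, compactly supported approximate identity of width $\ep$, and normalise the result to have unit variance. Call it $f_\ep$, and put $y^\ep_t=|f_\ep(t)-z|^2$. Then $f_\ep\to f$ locally uniformly as $\ep\to0$. Let $r_\ep$ be its covariance, $k_\ep$ its moving average kernel with respect to $W$, and $c_\ep(t)=\E[f_\ep(t)\ov{f(0)}]$. We have $r_\ep'\to r'$, $c_\ep'\to r'$ and $k_\ep\to k$ in $L^2(\R)$.

Put $a(\zeta)=G(\dep{|\zeta-z|^2})/(\zeta-z)$. This function is smooth and bounded, and $\bar\partial a(\zeta)=q_G(|\zeta-z|^2)$. Define
\[
Z_\ep=\int_0^{\sigma T}\omega_t\,dt,\qquad\omega_t=a(f_\ep(t))f_\ep'(t)-r_\ep'(0)\,q_G(y^\ep_t).
\]
On $\cE$, for small $\ep$, $Z_\ep$ is the increment of $\log(f_\ep-z)$. Hence
\begin{equation}\label{eq: ImZ}
\Ima Z_\ep\to\D_z(\sigma T)\quad\text{on }\cE .
\end{equation}
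Since $r_\ep'(0)$ is purely imaginary, $\Rea Z_\ep$ is always the increment of a function of $y_t^\ep$ whose derivative is $G(\dep y)/(2y)$. Thus $|\Rea Z_\ep|\le\frac12|\log y^\ep_{\sigma T}-\log y^\ep_0|$, and
\begin{equation}\label{eq: ReZ}
\E(\Rea Z_\ep)^2\lesssim1 .
\end{equation}

We compute the second moments of imaginary parts from the identity
\begin{equation}\label{eq: trick}
\E(\Ima V)^2=\E(\Rea V)^2-\Rea\E V^2 .
\end{equation}
Its advantage is that $r''$ never appears in $\E V^2$. Recall the integration by parts formula for a circularly symmetric Gaussian vector,
\begin{equation}\label{eq: IBP}
\E[N_0\,H(N_1,\dots,N_m)]=\sum_j\E[N_0\ov{N_j}]\,\E[\bar\partial_jH].
\end{equation}
Suppose that $H$ is a smooth function of $f_\ep(s)$ and $f_\ep'(s)$ which is affine and holomorphic in the second variable. Then \eqref{eq: IBP}, with $N_0=f_\ep'(t)$, gives
\begin{equation}\label{eq: omega}
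\E[\omega_tH]=r_\ep'(t-s)\,\E[a(f_\ep(t))\,\bar\partial H],
\end{equation}
where $\bar\partial$ acts on $f_\ep(s)$. Take $H=\omega_s$, and then apply \eqref{eq: IBP} with $N_0=f_\ep'(s)$. Since $r_\ep'(-t)=-\ov{r_\ep'(t)}$, we obtain
\[
\E[\omega_t\omega_s]=-|r_\ep'(t-s)|^2\,\E[q_G(y_t^\ep)q_G(y_s^\ep)].
\]
For fixed $b$, the last expectation is bounded and converges as $\ep\to0$. So
\begin{equation}\label{eq: Z2}
\lim_{\ep\to0}\E Z_\ep^2=-\iint(|r'|^2\Lambda_{G,G})(t-s)\,ds\,dt .
\end{equation}
Here and below, double integrals are over $[0,\sigma T]^2$. The other limits as $\ep\to0$ in this section are justified in the same way.

\subsection{Proof of Proposition~\ref{prop: compare}(a)}
Now $r$ and $k$ are real and $r_\ep'(0)=0$. Let
\[
\Xi=\int_0^{\sigma T}h(f(s))\,dW_s,\qquad h(\zeta)=\sqrt{D(b)}\,\frac{(gG)(\dep{|\zeta-z|^2})}{\zeta-z}.
\]
On $\cE$ we have $\Ima\Xi=\Theta_z(\sigma T)$, since the integrands agree until $y_s$ first reaches $e^{-Kb}$. Also $\E\,\Xi^2=0$, and by \eqref{eq: b},
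\[
\E(\Rea\Xi)^2=\tfrac12\sigma T\,\E|h(f(0))|^2=\tfrac12\sigma b^2\Big(e^{-|z|^2}\int g^2G^2+o(1)\Big).
\]

We use the duality between the It\^o integral and the Malliavin derivative~\cite[Section 1.3]{Nualart}. In complex form it reads $\E[Z_\ep\Xi]=\int_0^{\sigma T}\E[h(f(s))\,\bar{\mathcal D}_sZ_\ep]\,ds$, where the derivation $\bar{\mathcal D}_s$ annihilates $f_\ep$ and sends $\ov{f_\ep(t)}$ to $k_\ep(t-s)$. Together with \eqref{eq: IBP}, this gives
\begin{align*}
\E[Z_\ep\Xi]&=\iint k_\ep(t-s)\,\E\big[h(f(s))\,q_G(y_t^\ep)f_\ep'(t)\big]\,ds\,dt\\
&=\sqrt{D(b)}\iint(k_\ep c_\ep')(t-s)\,\E\big[q_{gG}(y_s)\,q_G(y_t^\ep)\big]\,ds\,dt .
\end{align*}
Apply \eqref{eq: trick} to $V=Z_\ep-\Xi$, and use \eqref{eq: ImZ}, \eqref{eq: ReZ}, \eqref{eq: Z2} and Fatou's lemma. The expectation in part (a) is at most
\[
\E(\Rea\Xi)^2+O(b)+2\int_0^{\sigma T}(\sigma T-t)\Big[(r')^2\Lambda_{G,G}+\sqrt{D(b)}\,kr'\Lambda_{gG,G}\Big]dt .
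\]

We estimate the last term by Corollary~\ref{cor: two}. The range $t>1$ contributes $O(T+T\sqrt{D(b)})=o(b^2)$, because $k,r'\in L^2$. The range $t<e^{-Ab}$ contributes at most $e^{-b}$ times a power of $b$, by Lemma~\ref{lem: local}. In the remaining range substitute $t=e^{-\xi b}$. By Lemma~\ref{lem: log} and bounded convergence, its contribution is
\[
2\sigma T\,bD(b)\Big(e^{-|z|^2}\int_0^\infty G^2\big(\tfrac14\xi^{1-\al}-\tfrac12\xi^{(1-\al)/2}g\big)\,d\xi+o(1)\Big).
\]
As $TbD(b)=b^2$, adding $\E(\Rea\Xi)^2$ completes the square. \qed

\subsection{Proof of Proposition~\ref{prop: compare}(b)}
Consider the profile $H(\xi)=\frac\beta\pi G(\xi)\int_0^\xi g^2$, which vanishes near $0$. Put
\[
\phi=-bD(b)\,q_H,\qquad R_\ep=\int_0^{\sigma T}\phi(y_s^\ep)\,ds .
\]
On $\cE$ we have $R_\ep\to\frac\beta\pi S_z(\sigma T)$. By \eqref{eq: omega}, and then \eqref{eq: IBP} with $N_0=f_\ep(s)$,
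\[
\E[\omega_t\,\phi(y_s^\ep)]=r_\ep'(t-s)\Big(\E\big[\phi(y_s^\ep)f_\ep(s)a(f_\ep(t))\big]-\ov{r_\ep(t-s)}\,\E\big[\phi(y_s^\ep)q_G(y_t^\ep)\big]\Big).
\]
Let $\ep\to0$. We have $\E[|a(f(t))|\mid f(s)]\lesssim w(t-s)^{-1/2}$ and $\E|\phi(y_s)f(s)|\lesssim bD(b)$. By Lemma~\ref{lem: local}, $|r'|/\sqrt w$ is integrable near $0$. So the first expectation in the bracket contributes to $\lim\E[Z_\ep R_\ep]$ at most a constant times
\[
T\,bD(b)\int_0^{\sigma T}\frac{|r'|}{\sqrt w}\lesssim b^2\sqrt T=o(b^4).
\]
Apply \eqref{eq: trick} to $V=Z_\ep-iR_\ep$ and argue as before. The expectation in part (b) is at most
\[
o(b^4)+\int_{-\sigma T}^{\sigma T}(\sigma T-|t|)\Big[|r'|^2\Lambda_{G,G}-2bD(b)\Ima(r'\bar r)\Lambda_{H,G}+b^2D(b)^2\Lambda_{H,H}\Big]dt .
\]

For $|t|>1$, Corollary~\ref{cor: two} shows that the three terms contribute $O(T)$, $O(b^2\sqrt T)$ and $O(b^{4-1/3})$. The range $|t|<e^{-Ab}$ is again negligible. The functions $|r'|^2$ and $\Ima(r'\bar r)$ are even, and $r(e^{-\xi b})\to1$. By Lemma~\ref{lem: log}, the remaining range therefore contributes
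\[
2\sigma T\,b^3D(b)\Big(e^{-|z|^2}\int_0^\infty\Big(\frac\beta\pi\,\frac{\xi^{2-\al}}{2-\al}\,G-H\Big)^2\xi^{\al-1}d\xi+o(1)\Big).
\]
Since $Tb^3D(b)=b^4$, this proves the claim. \qed

\section{Limit laws for the approximations}\label{sec: limit}

The limits of $\Theta_z$ and $S_z$ are described by the same differential equation.

\begin{lem}\label{lem: ODE}
Let $g\in C_c^\infty(0,\infty)$ be real and let $\mu\ge0$. There are a function $u:[0,\infty)\to(0,1]$ and a profile $\gamma\ge0$ such that
\begin{equation}\label{eq: ODE}
u'=-\xi^{\al-1}\gamma,\qquad\gamma'=-\mu^2g^2u,\qquad u(0)=1 .
\end{equation}
Write $\Psi_g(\mu)=\gamma(0)$. If $g_m^2\le\xi^{1-\al}$ and $g_m^2\to\xi^{1-\al}$ pointwise, then $\Psi_{g_m}(\mu)\to d_\al\mu^\al$.
\end{lem}

\begin{proof}
Start with $u=1$ and $\gamma=0$ to the right of the support of $g$, and solve backwards. Both functions are non-increasing, $\gamma$ is constant near $0$, and $u(0)$ is finite because $\al>0$. Divide both by $u(0)$.

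The last claim is trivial for $\mu=0$. For $\mu>0$, put $s=\al/2$ and let $K_s$ be the modified Bessel function of the second kind. The functions
\[
u_*=\frac{2^{1-s}}{\Gamma(s)}(\mu\xi)^sK_s(\mu\xi),\qquad\gamma_*=\frac{2^{1-s}}{\Gamma(s)}\,\mu^\al(\mu\xi)^{1-s}K_{1-s}(\mu\xi)
\]
solve \eqref{eq: ODE} with $\xi^{1-\al}$ in place of $g^2$. They decay exponentially, and $\gamma_*(0)=d_\al\mu^\al$. Integrating the derivative of $\gamma_*u-\gamma u_*$ gives
\[
d_\al\mu^\al-\Psi_g(\mu)=\mu^2\int_0^\infty(\xi^{1-\al}-g^2)\,u_*u\,d\xi .
\]
Since $0<u\le1$, dominated convergence applies.
\end{proof}

\begin{prop}\label{prop: limit}
Fix a real $g\in C_c^\infty(0,\infty)$. Define $X_t$ and $\mu_1,\dots,\mu_n$ in one of two ways:
\begin{enumerate}[(a)]
\item $p$ is even, $X_t=ib^{-1}\sum_j\theta_j\Theta_{z_j}(t)$ with $\theta_j\in\R$, and $\mu_j=|\theta_j|/2$;
\item $X_t=-b^{-2}\sum_j\theta_jS_{z_j}(t)$ with $\theta_j\ge0$, and $\mu_j=\sqrt{\theta_j}$.
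\end{enumerate}
Put $\Psi=\sum_je^{-|z_j|^2}\Psi_g(\mu_j)$. Then for each $\sigma>0$,
\[
\E\big[e^{X_{\sigma T}}\mid\cF_0\big]\longrightarrow e^{-\sigma\Psi}\quad\text{in }L^1(\Pro),\text{ as }T\to\infty .
\]
\end{prop}

We prove this by constructing a stationary process $U$, usually close to $1$, such that $U_se^{X_s+\Psi s/T}$ is nearly a martingale.

\subsection{Constructing the corrector}
Let $(u_j,\gamma_j)$ solve \eqref{eq: ODE} with $\mu=\mu_j$. Write $y^j_s=|f(s)-z_j|^2$, $q_j=q_{\gamma_j}$ and $Q^j_v=Q_v^{\gamma_j}$. By \eqref{eq: ODE},
\begin{equation}\label{eq: qj}
q_j(y)=\frac{\mu_j^2\,(g^2u_j)(\dep y)}{by}\ge0 .
\end{equation}
Fix $\tau>1$, and define the stationary processes
\[
Y^j_s=\int_0^\tau\E\big[q_j(y^j_{s+t})\mid\cF_s\big]\,dt=\int_0^\tau Q^j_{v(t)}\big(|F_s(t)-z_j|^2\big)\,dt,\qquad U_s=1-\frac1T\sum_jY^j_s .
\]
For fixed $t'$, the process $s\mapsto\E[q_j(y^j_{t'})\mid\cF_s]$, $s\le t'$, is a martingale. It is a smooth function of $v(t'-s)$ and of $\int_{-\infty}^sk(t'-\cdot)\,dW$, so It\^o's formula gives its differential. Integrating over $t'\in[s,s+\tau]$ by the stochastic Fubini theorem, we get
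\begin{equation}\label{eq: dY}
dY^j_s=\big(m^j_s-q_j(y^j_s)\big)\,ds+2\Rea(J^j_s\,dW_s),
\end{equation}
where
\[
m^j_s=Q^j_{v(\tau)}\big(|F_s(\tau)-z_j|^2\big),\qquad J^j_s=\int_0^\tau k(t)\,(Q^j_{v(t)})'\big(|F_s(t)-z_j|^2\big)\,\ov{(F_s(t)-z_j)}\,dt .
\]
For fixed $b$, both $m^j$ and $J^j$ are bounded. We also write $h^j_s=\sqrt{D(b)}\,g(\dep{y^j_s})/(f(s)-z_j)$, so that $d\Theta_{z_j}=\Ima(h^j\,dW)$.

\subsection{Properties}
All processes in this subsection are evaluated at time $0$. Lemmas~\ref{lem: local} and~\ref{lem: log} show that, for fixed $\delta>0$ and large $T$,
\begin{equation}\label{eq: green}
\int_{e^{-\delta b}}^\tau\frac{dt}{v(t)}\lesssim\delta^\al\,T,
\end{equation}
with an implicit constant independent of $\delta$. Since $Q^j_v\lesssim\min(1/v,e^{(A-1)b})$ and $\E\, q_j(y^j)\lesssim1$, it follows that
\begin{equation}\label{eq: U}
|U|\lesssim1,\qquad\E|U-1|\lesssim1/T .
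\end{equation}

The next lemma says that, during a close approach to $z_j$, the corrector is nearly a function of the depth.

\begin{lem}\label{lem: LLN}
For each $j$,
\[
\E\Big[\frac{g(\dep{y^j})^2}{b\,y^j}\,\big|U-u_j(\dep{y^j})\big|\Big]\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Write $f(0)=\zeta=z_j+e^{-\xi b/2+i\vartheta}$. In these coordinates, the law of $f(0)$ divided by $by^j$ is $e^{-|\zeta|^2}d\xi\,d\vartheta/2\pi$. By \eqref{eq: U} and bounded convergence, it suffices to fix $\xi\in(0,A)$ and $\vartheta$ and to prove the following. Conditionally on $f(0)=\zeta$, the variable $Y^l/T$ tends in probability to $1-u_j(\xi)$ if $l=j$, and to $0$ if $l\ne j$.

First we compute the mean. By Lemma~\ref{lem: heat} and \eqref{eq: green},
\[
\E[Y^l\mid f(0)=\zeta]=\int_0^\tau Q^l_{w}(|r\zeta-z_l|^2)\,dt=\int_{e^{-Ab}}^1\gamma_l(\dep w)\,e^{-|r\zeta-z_l|^2/w}\,\frac{dt}w+o(T).
\]
Put $t=e^{-\eta b}$. By Lemma~\ref{lem: local}(b), the exponential tends to $1$ if $l=j$ and $\eta<\xi$. It tends to $0$ if $l=j$ and $\eta>\xi$, and also if $l\ne j$. So by Lemma~\ref{lem: log}, the mean of $Y^l/T$ tends to $0$ for $l\neq j$, and for $l=j$ it tends to
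\[
\int_0^\xi\gamma_j(\eta)\,\eta^{\al-1}d\eta=1-u_j(\xi).
\]

Now we bound the fluctuations. Fix a small $\delta>0$ and let $I=[e^{-Ab},e^{-\delta b}]$. Up to an error bounded deterministically by $(C\delta^\al+o(1))T$, the variable $Y^l$ equals
\[
\int_I\gamma_l(\dep v)\exp\Big(-\frac{|r\zeta-z_l+e(t)|^2}{v}\Big)\frac{dt}v .
\]
On $I$ we have $v\simeq w\simeq tD(b)$, with constants depending on $\delta$. Hence this integral is a Lipschitz function of the vector $e/\sqrt w\in L^2(I,dt/t)$, with Lipschitz constant $O(\sqrt b/D(b))=O(T/\sqrt b)$. That vector is independent of $f(0)$. The Gaussian Poincar\'e inequality bounds the variance of a Lipschitz function by the squared Lipschitz constant times the norm of the covariance operator. By Lemma~\ref{lem: weak}, the conditional variance of the integral is thus $O(T^2/b)$. Let $T\to\infty$ and then $\delta\to0$.
\end{proof}

In the even case we also need the corrector to be nearly orthogonal to the winding.

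\begin{lem}\label{lem: orth}
If $p$ is even, then $\E|\Ima(h^j\ov{J^l})|=o(b)$ for all $j$ and $l$.
\end{lem}

\begin{proof}
Condition on $f(0)$, with $\dep{y^j}$ in the support of $g$, and write $\E_0$ for the conditional expectation. We have
\[
F_0(t)-z_l=r(t)(f(0)-z_l)+\tilde e(t),\qquad\tilde e(t)=e(t)+(r(t)-1)z_l .
\]
By Lemma~\ref{lem: local}, $\E_0|\tilde e(t)|^2=\epsilon(t)^2v(t)$, where $\epsilon$ is deterministic and bounded, and $\epsilon(t)\to0$ as $t\to0$. Since $y^l=r^2y^l+wy^l$ and $y^l\lesssim1$,
\begin{equation}\label{eq: peetre}
v+y^l\lesssim\big(v+|F_0(t)-z_l|^2\big)\big(1+|\tilde e(t)|^2/v\big).
\end{equation}

If $l\ne j$, then $y^l\gtrsim1$ for large $T$. Lemma~\ref{lem: heat} and \eqref{eq: peetre} give $\E_0|J^l|\lesssim\int_0^\tau|k|\,(v+y^l)^{-3/2}dt\lesssim1$. Since $\E|h^j|\to0$, the claim follows in this case.

Let $l=j$ and write $y=y^j$. Because $r$ is real,
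\[
\Big|\Ima\frac{F_0(t)-z_j}{f(0)-z_j}\Big|\le\frac{|\tilde e(t)|}{\sqrt y}.
\]
As $k$ is real too, Lemma~\ref{lem: heat} and \eqref{eq: peetre} give
\[
\E_0|\Ima(h^j\ov{J^j})|\lesssim\frac{\sqrt{D(b)}\,|g(\dep y)|}{\sqrt y}\int_0^\tau\frac{|k(t)|\,\epsilon(t)\sqrt{v(t)}}{(v(t)+y)^2}\,dt .
\]
Choose $t_0$ with $v(t_0)=y$. Then $t_0\simeq y/D(b)$, and $t_0\to0$ uniformly as $T\to\infty$. Split the integral into the blocks $[2^it_0,2^{i+1}t_0]$, $i\in\mathbb Z$. On such a block $v\simeq v(2^it_0)$, and $\int|k|\lesssim(2^it_0\,v(2^it_0))^{1/2}$ by the Cauchy--Schwarz inequality. By Potter's bounds, $v/(v+y)^2\lesssim2^{-3|i|/4}/y$ there. So the integral is at most a constant times
\[
\frac{\sqrt{t_0}}y\sum_{i\in\mathbb Z}2^{i/2-3|i|/4}\sup_{t\le2^{i+1}t_0}\epsilon(t)=o\Big(\frac{\sqrt{t_0}}y\Big)=o\Big(\frac1{\sqrt{yD(b)}}\Big).
\]
Therefore $\E|\Ima(h^j\ov{J^j})|=o(1)\,\E[|g(\dep{y^j})|/y^j]=o(b)$.
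\end{proof}

\subsection{Proof of Proposition~\ref{prop: limit}}
For large $T$, at most one of the $h^j_s$ is non-zero at any time. Using $D(b)/b=1/T$, we find in both cases that $e^{X_s}$ has drift
\[
-\frac{e^{X_s}}T\sum_j\frac{\mu_j^2\,g(\dep{y^j_s})^2}{b\,y_s^j}.
\]
In case (b) it has no martingale part. In case (a), the covariation of $\Theta_{z_j}$ and $Y^l$ has density $\Ima(h^j\ov{J^l})$. By \eqref{eq: qj}, \eqref{eq: dY} and It\^o's formula,
\[
U_te^{X_t+\Psi t/T}-\frac1T\int_0^te^{X_s+\Psi s/T}B_s\,ds
\]
is a martingale, where $B$ is the stationary process
\[
B=\sum_j\frac{\mu_j^2\,g(\dep{y^j})^2}{b\,y^j}\big(u_j(\dep{y^j})-U\big)+\Big(\Psi U-\sum_jm^j\Big)-\frac ib\sum_{j,l}\theta_j\Ima(h^j\ov{J^l}).
\]
The last sum is absent in case (b).

The first and last terms tend to $0$ in $L^1(\Pro)$, by Lemmas~\ref{lem: LLN} and~\ref{lem: orth}. For the middle term, \eqref{eq: U} gives $U\to1$ in $L^1(\Pro)$, and Lemma~\ref{lem: heat} gives
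\[
m^j_0=\frac{\Psi_g(\mu_j)}{v(\tau)}\,e^{-|F_0(\tau)-z_j|^2/v(\tau)}+O(b^{-1/3}).
\]
As $\tau\to\infty$ we have $v(\tau)\to1$ and $F_0(\tau)\to0$ in $L^2(\Pro)$. Hence $\lim_{\tau\to\infty}\limsup_{T\to\infty}\E|B_0|=0$. Since $|e^{X_s}|\le1$, the martingale property and \eqref{eq: U} yield
\[
\E\,\Big|\E\big[e^{X_{\sigma T}+\sigma\Psi}\mid\cF_0\big]-1\Big|\le\sigma e^{\sigma\Psi}\,\E|B_0|+o(1).
\]
The left side does not depend on $\tau$. Letting $T\to\infty$ and then $\tau\to\infty$ finishes the proof. \qed

\section{Conclusion: Theorems~\ref{thm: sym} and~\ref{thm: asym}}\label{sec: end}

Choose $g_m\in C_c^\infty(0,\infty)$ with $0\le g_m\le\xi^{(1-\al)/2}$ and with equality in the upper bound on $[1/m,m]$. Let $\Theta^m_z$ and $S^m_z$ be the processes \eqref{eq: Theta S} for $g=g_m$. Fix times $0=\sigma_0<\sigma_1<\dots<\sigma_N$.

\begin{proof}[Proof of Theorem~\ref{thm: sym}]
Apply Proposition~\ref{prop: limit}(a) on each interval $[\sigma_{i-1}T,\sigma_iT]$, using stationarity and conditioning successively from the last interval to the first. The joint characteristic function of the increments of the $\Theta^m_{z_j}/b$ over these intervals converges to
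\[
\prod_{i,j}\exp\Big(-(\sigma_i-\sigma_{i-1})\,e^{-|z_j|^2}\,\Psi_{g_m}(|\theta_{ij}|/2)\Big).
\]
The increments are bounded in $L^2(\Pro)$, so they converge in distribution as $T\to\infty$. By Lemma~\ref{lem: ODE}, as $m\to\infty$ these limits converge in turn to the increments of $L_1,\dots,L_n$.

It remains to compare $\Theta^m_z$ with $\D_z$. Fix $z$, $\sigma$ and $K$. By Proposition~\ref{prop: hit} and stationarity, the event $\cE$ of Proposition~\ref{prop: compare} satisfies
\[
\Pro(\cE^c)\lesssim T\,\frac{D(Kb)}{Kb}\longrightarrow K^{-\al},
\]
with an implicit constant independent of $K$. The bound in Proposition~\ref{prop: compare}(a) tends to $0$ as $m\to\infty$. Chebyshev's inequality gives, for each $\ep>0$,
\[
\limsup_{m\to\infty}\,\limsup_{T\to\infty}\,\Pro\big(|\D_z(\sigma T)-\Theta^m_z(\sigma T)|>\ep b\big)\lesssim K^{-\al}.
\]
Since $K$ is arbitrary, the left side is $0$. The theorem follows from the approximation theorem for convergence in distribution~\cite[Theorem 3.2]{Bill}.
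\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: asym}]
The increments of the processes $\frac\beta\pi S^m_{z_j}/b^2$ are non-negative and bounded in $L^1(\Pro)$. By Proposition~\ref{prop: limit}(b), their joint Laplace transform converges to
\[
\prod_{i,j}\exp\Big(-(\sigma_i-\sigma_{i-1})\,e^{-|z_j|^2}\,\Psi_{g_m}\big(\sqrt{\beta\theta_{ij}/\pi}\big)\Big).
\]
By Lemma~\ref{lem: ODE}, as $m\to\infty$ this tends to the joint Laplace transform of the increments of the stated subordinators. The bound in Proposition~\ref{prop: compare}(b) tends to $0$ as $m\to\infty$. So, as in the previous proof,
\[
\lim_{m\to\infty}\,\limsup_{T\to\infty}\,\Pro\big(|\D_z(\sigma T)-\tfrac\beta\pi S^m_z(\sigma T)|>\ep b^2\big)=0 ,
\]
and the same approximation theorem completes the proof.
\end{proof}

\end{document}
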